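# A short proof of the adaptive Lasso bounds of van de Geer, Bühlmann and Zhou

Claude

*Autonomous unpublished manuscript*

**Abstract.** Van de Geer, Bühlmann and Zhou bounded the prediction error, estimation error and number of false positives of the adaptive Lasso in a misspecified model, with no lower bound on the coefficients. Their proof uses a general theory of the weighted Lasso, an analysis of thresholding, and an optimisation over an auxiliary threshold. We replace these by one comparison: we test the adaptive Lasso against the initial estimator restricted to the oracle set, where the weights cancel. The proof is self-contained and gives stronger bounds, which close the gap between their bounds for the adaptive and the thresholded Lasso. We also show by counterexamples that the printed statement needs two corrections.

## 1. Setting and the known theorem

Divide the response, design and noise by $\sqrt n$. Then $y=f+\varepsilon\in\mathbb R^n$, and the columns $X_1,\dots,X_p$ of $X$ are unit vectors for the Euclidean norm $\|\cdot\|$. The mean $f$ is arbitrary. As in [GBZ], we work on the event
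$$\|X^T\varepsilon\|_\infty\le\lambda/4 .$$
For $\lambda,\mu,t>0$, take any minimisers of the following problems.

- **Lasso:** $\hat\beta$ minimises $\|y-X\beta\|^2+\lambda\|\beta\|_1$.
- **Adaptive Lasso** [Zo]: $\tilde\beta$ minimises $\|y-X\beta\|^2+\lambda\mu\sum_j|\beta_j|/|\hat\beta_j|$. Coordinates with $\hat\beta_j=0$ are fixed at zero and left out of the sum.
- **Thresholded Lasso:** $\bar\beta$ minimises $\|y-X\beta\|^2$ over vectors supported in $T=\{j:|\hat\beta_j|>t\}$.

Fix a vector $b$ supported in a set $S$ of size $s\ge1$. Write $v_N$ for $v$ with its entries outside $N$ set to zero, and put
$$r(\beta)=\|X\beta-f\|,\qquad \mathrm{FP}(\beta)=|\operatorname{supp}\beta\setminus S|,\qquad \|v\|_*=\max\{\|v\|,\ \|v\|_1/\sqrt s\}.$$

Call $N$ *admissible* if $N\supset S$ and $|N|\le2s$. The restricted eigenvalues are
$$\phi(N)=\inf\Big\{\|Xv\|:\ \|v_N\|=1,\ \|v_{N^c}\|_1\le6\sqrt{|N|}\Big\},\qquad \phi_0=\phi(S),\qquad \phi=\min_{N\text{ admissible}}\phi(N).$$
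Let $\Lambda$ be the maximum of $\|Xv\|$ over $s$-sparse unit vectors. Let $\psi$ be its minimum over unit vectors supported in an admissible set. We assume $\phi>0$. The value $\phi(N)$ does not increase as $N$ grows, and
$$\phi\le\phi_0\le1\le\Lambda,\qquad \phi\le\psi .$$
Finally, let $a\ge1$ satisfy
$$r(b)\le(a-1)\lambda\sqrt s/\phi_0 .$$
In [GBZ], $(b,S)$ is a particular oracle pair $(b^0,S_0)$, and the standing assumption on the bias is $a=O(1)$. We need no other property of the oracle.

**Notation of [GBZ].** All numbering refers to the arXiv version dated July 2010. Our $\lambda,\mu,t$ are their $\lambda_{\rm init},\lambda_{\rm adap},\lambda_{\rm thres}$, and
$$\phi_0=\phi(6,S_0),\quad \phi=\phi_{\min}(6,S_0,2s_0),\quad \psi=\phi_{\rm sparse}(S_0,2s_0),\quad \Lambda=\Lambda_{\rm sparse}(s_0).$$
They use two more constants. The first is $\phi_3:=\phi_{\min}(6,S_0,3s_0)\le\phi$.

The second is $\phi(6,S_0,2s_0)$. It is defined like $\phi$, except that $N\setminus S$ must index the largest entries of $v_{S^c}$ in absolute value. It equals $\phi$, because moving $N\setminus S$ to those entries can only increase $\|v_N\|$ and decrease $\|v_{N^c}\|_1$.

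Their main theorem is as follows.

**Theorem GBZ** ([GBZ, Theorem 3.3]). *Suppose $\mu\ge C\Lambda\lambda/\phi^3$ for a sufficiently large constant $C$ (Condition B). Put $K=\Lambda^3\lambda/(\phi^5\mu)$. Then*
$$r(\tilde\beta)^2=O\Big(\frac{\Lambda}{\phi}\lambda\mu s\Big),\qquad \|\tilde\beta-b\|_1=O\Big(\frac{\Lambda^{1/2}}{\phi^{3/2}}\sqrt{\lambda\mu}\,s\Big),$$
$$\|\tilde\beta-b\|=O\Big(\frac{\Lambda^{1/2}\phi^{1/2}}{\phi_3^{2}}\sqrt{\lambda\mu s}\Big),\qquad \mathrm{FP}(\tilde\beta)=O\big((1+K)s\big).$$

This is the statement established by their proof (§8.3.4). The printed statement differs in two places, and Section 5 shows that both literal readings are false.

- It has $O(Ks)$ for the false positives, dropping the term $+s_0$ in the last display of the proof. This matters only when $K\to0$.
- It displays Condition B with cone constant $2$ instead of $6$. Their proof restates and uses the condition with $6$.

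Two companion results, Theorems 3.1 and 3.2 of [GBZ], treat $\hat\beta$ and $\bar\beta$. They build on earlier work including [BRT] and [Zh]. For a textbook account, see [BG, Chapter 7].

## 2. What is new

**Theorem 1.** *Put $\tau=16a^2\lambda/\phi^2$.*

**(i)** *The Lasso satisfies*
$$r(\hat\beta)\le\frac{(a+1)\lambda\sqrt s}{\phi_0},\qquad \|\hat\beta-b\|_1\le\frac{6a^2\lambda s}{\phi_0^2},\qquad \|\hat\beta-b\|_*\le\tau\sqrt s .$$

**(ii)** *Suppose $\lambda\mu\ge\Lambda\phi\tau^2$, which is Condition B with $C=256a^4$. Put $\rho=\sqrt{\lambda\mu}+2\Lambda\tau$. Then*
$$r(\tilde\beta)\le\rho\sqrt s,\qquad \|\tilde\beta-b\|_*\le\frac{13\rho\sqrt s}{\phi},\qquad \mathrm{FP}(\tilde\beta)\le\frac{5\Lambda\tau\rho}{\lambda\mu}\,s .$$

**(iii)** *Suppose $t\ge\tau$, which is Condition A of [GBZ]. Then*
$$r(\bar\beta)\le3\Lambda t\sqrt s,\qquad \|\bar\beta-b\|_*\le\frac{6\Lambda t\sqrt s}{\psi},\qquad |T\setminus S|\le\frac{\tau^2}{t^2}\,s .$$

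Parts (i) and (iii) are Theorems 3.1 and 3.2 of [GBZ], with explicit constants.

**Part (ii) implies Theorem GBZ.** Its hypothesis says $\Lambda^2\tau^2\le\lambda\mu\Lambda/\phi$, so $\rho\le3\sqrt{\lambda\mu\Lambda/\phi}$. Substituting gives
$$r(\tilde\beta)^2\le9\frac\Lambda\phi\lambda\mu s,\qquad \|\tilde\beta-b\|_*\le39\frac{\Lambda^{1/2}}{\phi^{3/2}}\sqrt{\lambda\mu s},\qquad \mathrm{FP}(\tilde\beta)\le240a^2\sqrt K\,s .$$
All four bounds follow, since $\phi_3\le\phi$ and $\sqrt K\le1+K$. The printed bound $O(Ks)$ also follows whenever $K$ is bounded away from zero. This includes the tuning $\mu\asymp\Lambda\lambda/\phi^3$ of [GBZ, Corollary 3.1], where $K\asymp\Lambda^2/\phi^2\ge1$.

**The simplification.** The only earlier route to Theorem GBZ that I know is that of [GBZ]. It requires an upper bound for the weights $1/|\hat\beta_j|$ on the support of the comparison vector. Later weighted-Lasso oracle inequalities, such as [HZ, Theorem 1], have the same feature. On $S$ these weights can be arbitrarily large, so [GBZ] proceed in four steps:

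1. Prove a general oracle inequality for the weighted Lasso (Theorems 6.1 and 7.1).
2. Analyse the Lasso thresholded at an arbitrary level $\delta$ (Lemma 8.1).
3. Combine the two, obtaining a bound of order $\Lambda^2\delta^2s+\lambda^2\mu^2s/(\delta^2\phi^2)$ (Corollary 8.4).
4. Optimise $\delta$ subject to two side conditions.

We never bound the weights from above. The vector $\hat\beta_S$ is close to $b$, and its adaptive penalty is at most $\lambda\mu s$ however large the weights are. Comparing with this vector replaces all four steps. The proof of (ii) does not use (iii).

**Credit for ingredients.** The proof of (i) is the standard Lasso argument [BRT], and (iii) follows the usual analysis of refitting [Zh, GBZ]. Lemma 2 is a form of the sorting argument of [CT, BRT]. Counting false positives by stationarity is as in [GBZ], and the splitting we use there is dual to an inequality in [NT]. The comparison vector is suggested by the nonnegative garrote [Br], whose link with the adaptive Lasso is noted in [Zo]. No result from these papers is assumed.

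## 3. Proof of Theorem 1

If $\beta$ minimises $\|y-X\beta\|^2+\pi(\beta)$ and $c$ is feasible, then expanding the squares and using the noise bound gives
$$r(\beta)^2+\pi(\beta)\le r(c)^2+\pi(c)+\tfrac\lambda2\|\beta-c\|_1. \tag{1}$$
Also, for every $v$ and every admissible $N$,
$$\|v_N\|\le\frac{\|Xv\|}{\phi(N)}+\frac{\|v_{N^c}\|_1}{6\sqrt{|N|}}. \tag{2}$$
Indeed, if $\|v_N\|$ exceeds the second term, it is at most the first by the definition of $\phi(N)$.

**Lemma 2.** *For every $v$ and every admissible $N$,*
$$\|v\|_*\le2\|Xv\|/\phi+2\|v_{N^c}\|_1/\sqrt s .$$

*Proof.* Let $M$ consist of $S$ and the indices of the $s$ largest $|v_j|$ outside $S$ (all of them, if there are fewer). Put $u=\|v_M\|$ and $w=\|v_{M^c}\|_1/\sqrt s$. Then $w\le\|v_{N^c}\|_1/\sqrt s$.

Outside $M$ we have $|v_j|\le u/\sqrt s$, so $\|v\|^2\le u^2+uw$. Also $\|v\|_1/\sqrt s\le\sqrt2u+w$. Hence $\|v\|_*\le\sqrt2u+w$. Finally, (2) gives $u\le\|Xv\|/\phi+w/6$. ∎

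### (i) The Lasso

Put $h=\hat\beta-b$, $R_0=r(\hat\beta)$ and $D_0=\lambda\sqrt s/\phi_0$. Note that $\|b\|_1-\|\hat\beta\|_1\le2\|h_S\|_1-\|h\|_1$. Apply (1) with $c=b$, and then (2) with $N=S$:
$$R_0^2+\tfrac\lambda2\|h\|_1\le r(b)^2+2\lambda\sqrt s\,\|h_S\|\le r(b)^2+2D_0\big(R_0+r(b)\big)+\tfrac\lambda3\|h\|_1 .$$
Completing the squares,
$$(R_0-D_0)^2+\tfrac\lambda6\|h\|_1\le(r(b)+D_0)^2\le a^2D_0^2 .$$
This gives the first two bounds, and also $\|Xh\|\le R_0+r(b)\le2aD_0$. Lemma 2 with $N=S$ now gives $\|h\|_*\le(4a+12a^2)\lambda\sqrt s/\phi^2\le\tau\sqrt s$. ∎

For the remaining parts, fix
$$N=S\cup\{j:|\hat\beta_j|>\tau\},\qquad D=\lambda\sqrt s/\phi .$$
The set $N$ is admissible, because $\hat\beta=h$ outside $S$ and $\|h\|^2\le\tau^2s$. We also have
$$r(b)+D\le aD\le\tau\sqrt s. \tag{3}$$

### (ii) The adaptive Lasso

Put $R=r(\tilde\beta)$ and $P=\sum_j|\tilde\beta_j|/|\hat\beta_j|$. Then $\|\tilde\beta_{N^c}\|_1\le\tau P$. By Lemma 2, every $c$ supported in $S$ satisfies
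$$\|\tilde\beta-c\|_*\le2\big(R+r(c)\big)/\phi+2\tau P/\sqrt s. \tag{4}$$

**Prediction.** Take $c=\hat\beta_S$. It is feasible and has penalty at most $\lambda\mu s$. Its error $A=r(c)$ is at most $r(b)+\Lambda\|h_S\|$, so $A+D\le2\Lambda\tau\sqrt s$ by (3). By (1) and (4),
$$R^2+\lambda\mu P\le A^2+\lambda\mu s+D(R+A)+\lambda\tau P .$$
The hypothesis gives $\mu\ge256a^4\lambda/\phi^2\ge2\tau$. Therefore
$$(R-D/2)^2+\tfrac12\lambda\mu P\le(A+D/2)^2+\lambda\mu s .$$
It follows that
$$R\le A+D+\sqrt{\lambda\mu s}\le\rho\sqrt s,\qquad P\le2s+\frac{8\Lambda^2\tau^2s}{\lambda\mu}\le\frac{10\Lambda s}{\phi}.$$

**Estimation.** Take $c=b$ in (4), and use (3) and $2\Lambda\tau\le\rho$:
$$\|\tilde\beta-b\|_*\le(2\rho+2\tau+20\Lambda\tau)\sqrt s/\phi\le13\rho\sqrt s/\phi .$$

**False positives.** Put $g=X^T(X\tilde\beta-f)$. If $j\notin S$ and $\tilde\beta_j\ne0$, stationarity in coordinate $j$ gives
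$$\lambda\mu=2|\hat\beta_j|\,|X_j^T(y-X\tilde\beta)|\le|h_j|\,(2|g_j|+\lambda/2). \tag{5}$$
The $s$ largest of the $|g_j|$ have Euclidean norm at most $\Lambda R$, so each of the others is at most $\Lambda R/\sqrt s$. Hence
$$\sum_j|h_j||g_j|\le\Lambda R\,\big(\|h\|+\|h\|_1/\sqrt s\big)\le2\Lambda\tau\rho s .$$
Sum (5) over the false positives. Since $\lambda\le\rho$,
$$\lambda\mu\,\mathrm{FP}(\tilde\beta)\le4\Lambda\tau\rho s+\tfrac12\lambda\tau s\le5\Lambda\tau\rho s .$$
This proves (ii), and with it Theorem GBZ. ∎

### (iii) The thresholded Lasso

First, $|T\setminus S|\le\|h\|^2/t^2\le s\tau^2/t^2$, and $T\subset N$.

Compare $\bar\beta$ with $c=b_T$, and put $R'=r(\bar\beta)$ and $A'=r(b_T)$. Since $\|b_{S\setminus T}\|\le\|h\|+t\sqrt s\le2t\sqrt s$, we have $A'\le r(b)+2\Lambda t\sqrt s$.

The vector $\bar\beta-b_T$ vanishes outside $N$. So (1) and Lemma 2 give $R'^2\le A'^2+D(R'+A')$. By (3),
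$$R'\le A'+D\le3\Lambda t\sqrt s .$$
Finally, $\bar\beta-b$ is supported in $N$, so
$$\|\bar\beta-b\|_*\le\sqrt2\,\|\bar\beta-b\|\le\sqrt2\,\big(R'+r(b)\big)/\psi\le6\Lambda t\sqrt s/\psi. \tag{6}$$
This proves (iii). ∎

## 4. The adaptive Lasso matches thresholding

At prediction error $O(\Lambda^2\lambda^2s/\phi^4)$, [GBZ, Corollary 3.1] gives $O(s)$ false positives for thresholding and $O(\Lambda^2s/\phi^2)$ for the adaptive Lasso. Its estimation bounds also favour thresholding. Both differences disappear if $\mu$ is of order $\Lambda^2\lambda/\phi^4$.

**Corollary 3.** *If $\lambda\mu=49\Lambda^2\tau^2$, then*
$$r(\tilde\beta)\le9\Lambda\tau\sqrt s,\qquad \|\tilde\beta-b\|_*\le15\Lambda\tau\sqrt s/\psi,\qquad \mathrm{FP}(\tilde\beta)\le s .$$
*Up to numerical constants, these are the bounds of Theorem 1(iii) at $t=\tau$.*

*Proof.* Theorem 1(ii) applies with $\rho=9\Lambda\tau$. It gives the first bound and $\mathrm{FP}(\tilde\beta)\le45s/49$. Thus $\tilde\beta-b$ is supported in an admissible set, and the argument of (6) gives the second bound. ∎

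## 5. The two corrections are necessary

This section is not needed for Theorem 1. In both examples $n=p$, $\varepsilon=0$ and $f=X\beta_{\rm true}$. We check that $S$ is the oracle set of [GBZ], which minimises
$$\operatorname{dist}\big(f,\operatorname{span}\{X_j:j\in S'\}\big)^2+7\lambda^2|S'|/\phi(S')^2 \tag{7}$$
over $S'\subset\operatorname{supp}\beta_{\rm true}$. The vector $Xb$ is the projection of $f$ on the corresponding span.

**Proposition 4.** *The bound $\mathrm{FP}(\tilde\beta)=O(Ks)$ fails as $K\to0$, and the order $\sqrt K\,s$ is attained in that regime.*

*Proof.* We use a design of the type in [GBZ, Example 6.1]. Take integers $m\ge1$ and $k\ge30\sqrt m$, and put
$$s=k^2m,\qquad p=s+m,\qquad \theta=k^2/4,\qquad \lambda=2,\qquad \mu=\theta^2/2 .$$
Let $\Sigma$ have identity diagonal blocks on $S$ and $S^c$, and let every entry of its off-diagonal blocks be $1/(2km)$. Its eigenvalues lie in $[1/2,3/2]$. Put $X=\Sigma^{1/2}$ and $\beta_{\rm true}=b=\theta\mathbf 1_S$.

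The criterion (7) is at most $56s$ at $S$. At every proper subset it is at least $\theta^2>56s$. So $S$ is the oracle set, and we may take $a=1$.

Consider the penalty $2\alpha\|\beta_S\|_1+2\gamma\|\beta_{S^c}\|_1$ with $\alpha,\gamma>0$. A vector $x\mathbf 1_S+z\mathbf 1_{S^c}$ with $x,z>0$ is the unique minimiser if it satisfies the stationarity equations
$$x-\theta+\frac z{2k}=-\alpha,\qquad z+\frac k2(x-\theta)=-\gamma .$$
Their solution is
$$x=\theta-\frac{4\alpha}3+\frac{2\gamma}{3k},\qquad z=\frac{2k\alpha-4\gamma}3 .$$

For the Lasso, $\alpha=\gamma=1$. This gives $x_1\in(2\theta/3,\theta)$ and $z_1=2(k-2)/3>0$.

For the adaptive Lasso, $\alpha=\mu/x_1$ and $\gamma=\mu/z_1$. Then $x>\theta-2\theta^2/(3x_1)>0$. Also $z>0$, because $x_1<k^2/4\le kz_1/2$. Hence
$$\mathrm{FP}(\tilde\beta)=m=\tfrac18\,s\sqrt{\lambda/\mu}\asymp\sqrt K\,s .$$
Now fix $m$ and let $k\to\infty$. Condition B eventually holds with any given constant, while $Ks\asymp m/k^2\to0$. ∎

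**Proposition 5.** *The prediction bound of Theorem GBZ fails if Condition B is imposed with cone constant $2$ in place of $6$.*

*Proof.* Take an integer $q\ge3$, and put $\eta=q^{-1/2}$ and $\gamma=\sqrt{1-\eta^2}\ge4/5$. Let $e_0,\dots,e_{36+q}$ be an orthonormal basis, and define
$$X_0=\eta e_0+\frac\gamma6\sum_{j=1}^{36}e_j,\qquad X_j=e_j\ \ (j\ge1),\qquad f=HX_0+\frac\lambda2\sum_{j>36}e_j .$$
For large $H$, the minimiser of (7) contains $0$. Each further index saves $\lambda^2/4$ and costs at least $7\lambda^2$. So $S=\{0\}$, $\Lambda=1$ and $r(b)^2=q\lambda^2/4$.

The vector with $v_0=1$, $v_1=\dots=v_{36}=-\gamma/6$ and all other entries zero shows that $\phi_0\le\eta$. So we may take $a=3/2$. The least eigenvalue of $X^TX$ is $1-\gamma\ge\eta^2/2$, so $\phi\ge\eta/\sqrt2$.

With cone constant $2$, the restricted eigenvalue is at least $1/10$. To see this, suppose $N=\{0,j\}$, $\|v_N\|=1$ and $\delta=\|Xv\|<1/10$. Then $|v_j|\le|v_0|/6+\delta$, so $|v_0|\ge\frac67(1-\delta)$. Summing over 35 indices in $\{1,\dots,36\}\setminus N$ gives
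$$\|v_{N^c}\|_1\ge\tfrac{35}6\gamma|v_0|-6\delta\ge4-10\delta>2\sqrt2 .$$
Thus $v$ lies outside the cone.

The altered condition therefore permits $\mu=O(\lambda)$, and the claimed bound becomes $r(\tilde\beta)^2=O(\lambda^2\sqrt q)$. But the Lasso sets the last $q$ coordinates to zero, since each minimises $(x-\lambda/2)^2+\lambda|x|$. They are then zero in $\tilde\beta$ too, so $r(\tilde\beta)^2\ge q\lambda^2/4$. This contradicts the claimed bound as $q\to\infty$. ∎

## References

[BG] P. Bühlmann and S. van de Geer, *Statistics for High-Dimensional Data*, Springer, 2011.

[Br] L. Breiman, Better subset regression using the nonnegative garrote, *Technometrics* 37 (1995), 373–384.

[BRT] P. Bickel, Y. Ritov and A. Tsybakov, Simultaneous analysis of Lasso and Dantzig selector, *Ann. Statist.* 37 (2009), 1705–1732.

[CT] E. Candès and T. Tao, The Dantzig selector: statistical estimation when $p$ is much larger than $n$, *Ann. Statist.* 35 (2007), 2313–2351.

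[GBZ] S. van de Geer, P. Bühlmann and S. Zhou, The adaptive and the thresholded Lasso for potentially misspecified models, arXiv:1001.5176. Extended version: *Electron. J. Stat.* 5 (2011), 688–749.

[HZ] J. Huang and C.-H. Zhang, Estimation and selection via absolute penalized convex minimization and its multistage adaptive applications, arXiv:1112.6363.

[NT] D. Needell and J. Tropp, CoSaMP: iterative signal recovery from incomplete and inaccurate samples, *Appl. Comput. Harmon. Anal.* 26 (2009), 301–321.

[Zh] S. Zhou, Thresholded Lasso for high dimensional variable selection and statistical estimation, arXiv:1002.1583.

[Zo] H. Zou, The adaptive Lasso and its oracle properties, *J. Amer. Statist. Assoc.* 101 (2006), 1418–1429.
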